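\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rcp}{{\rm rcp}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\Aff}{{\rm Aff}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Co}{{\rm Co}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KKZ}{KK^{\mathbb{Z}}}

\begin{document}

\title[Entropy and inner perturbation]{Prescribing Voiculescu-Brown entropy by inner perturbation}
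\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a strongly outer automorphism of a unital classifiable $C^*$-algebra which fixes every tracial state, or an aperiodic automorphism of a unital Kirchberg algebra. We prove that the Voiculescu-Brown entropy of $\Ad u\circ\alpha$ takes every value in $[0,\infty]$ as $u$ ranges over the unitary group. For a classifiable algebra with at most one tracial state, the action on $K$-theory therefore places no constraint on entropy. In particular a hyperbolic automorphism of a simple noncommutative torus, which has positive entropy by a theorem of Kerr and Li, has an inner perturbation with zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Theta$ be the noncommutative $d$-torus attached to a real skew-symmetric matrix $\Theta$, with its canonical unitaries $u_g$ for $g\in\Zb^d$. A matrix $S\in GL(d,\Zb)$ preserving $\Theta$ modulo integers defines an automorphism $\alpha_{S,\Theta}$ which sends $u_g$ to a scalar multiple of $u_{Sg}$. Kerr and Li \cite{KL} proved that its Voiculescu-Brown entropy \cite{Voi,Br} satisfies
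\begin{equation}\label{E-KL}
ht(\alpha_{S,\Theta})\geq\frac12\sum_{|\lambda_i|>1}\log|\lambda_i| ,
\end{equation}
the $\lambda_i$ being the eigenvalues of $S$. On the ordinary torus, positive entropy has a topological cause. The entropy of any continuous self-map is at least the logarithm of its spectral radius on first homology \cite{Man}, and even on total homology \cite{MP}, as in Shub's entropy conjecture \cite{Shub}. Since $S$ appears in the action of $\alpha_{S,\Theta}$ on $K_1(A_\Theta)$, one may ask whether \eqref{E-KL} also has such a cause. More generally, can the action of an automorphism of a simple $C^*$-algebra on $K$-theory, or even its class modulo inner automorphisms, force it to be chaotic?

We take up this question for the {\it classifiable} $C^*$-algebras, by which we mean the unital simple separable nuclear $C^*$-algebras which absorb the Jiang-Su algebra $\cZ$ and satisfy the UCT (see \cite{CGSTW}). Brown, Dykema, and Shlyakhtenko \cite{BDS} showed that every value of entropy is attained by some automorphism of any given Kirchberg algebra, but they do not prescribe its class. Density results for zero and infinite values of related entropies are found in \cite{KL2} and in recent work of Jacelon and Neagu \cite{JN}. The zero entropy results there concern approximately inner automorphisms. One obstruction is known. By a theorem of Kerr \cite{EID}, positive topological entropy on the simplex $T(A)$ of tracial states implies positive Voiculescu-Brown entropy, and inner perturbation does not change the action on $T(A)$.

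Our main result is that no obstruction remains once the traces are fixed. If $\alpha$ is a strongly outer automorphism of a classifiable algebra $A$ and fixes every tracial state, then
\begin{equation}\label{E-main}
\{ ht(\Ad u\circ\alpha) : u\in A\text{ unitary}\} = [0,\infty] .
\end{equation}
This is Theorem~\ref{T-finite} in the stably finite case. In the purely infinite case it is Theorem~\ref{T-Kirchberg}, where the UCT is not needed. The result may be compared with the theorem of Boyle and Handelman \cite{BH} that all entropies occur in the strong orbit equivalence class of the dyadic odometer.

In Section~\ref{S-zero} we show that every automorphism of a separable nuclear $C^*$-algebra is equivariantly $KK$-equivalent to one with zero entropy and with many periodic representations. Here we adapt Pugh's device of removing entropy by suspension \cite{Pugh} and Pimsner's use of periodic pseudo-orbits \cite{Pim}. In Section~\ref{S-simple} we give a procedure for making a system simple without changing its entropy, modelled on the point evaluation constructions of \cite{Goo,Ell,JS}. It shows in particular that $\cZ$ has automorphisms of every entropy. Suspension destroys the unit and the pairing between $K$-theory and traces, and the main work, done in Section~\ref{S-finite}, is to restore them without restoring the entropy. Section~\ref{S-tori} treats Kirchberg algebras and then returns to $\alpha_{S,\Theta}$.

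To recognize our models as inner perturbations of $\alpha$ we use the classification theorems of Nakamura \cite{Nak} and Gardella \cite{Gar}. The second is a recent preprint. It enters only at the last step, and the conclusion that $K$-theory does not constrain entropy is independent of it (Remark~\ref{R-K}). We do not treat automorphisms which move traces.

\section{Zero entropy models in equivariant $KK$-theory}\label{S-zero}

Let $\alpha$ be an automorphism of an exact $C^*$-algebra $A\subseteq\mathcal{B}(\mathcal{H})$. Given a finite set $\Omega\subseteq A$ and $\delta>0$, let $\rcp(\Omega,\delta)$ be the least rank of a finite-dimensional $C^*$-algebra $B$ admitting contractive completely positive maps $A\to B\to\mathcal{B}(\mathcal{H})$ whose composition moves each element of $\Omega$ by less than $\delta$. The Voiculescu-Brown entropy is
$$ ht(\alpha)=\sup_{\Omega,\delta}\,\limsup_{n\to\infty}\frac1n\log\rcp(\Omega\cup\alpha\Omega\cup\dots\cup\alpha^{n-1}\Omega,\delta). $$
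Only the following properties will be used (see \cite[Sect.\ 2]{Br} and \cite[Prop.\ 4.8]{Voi}). Entropy does not increase on restriction to an invariant subalgebra, is subadditive on tensor products, and vanishes for periodic automorphisms. It is the supremum of the entropies along any increasing sequence of invariant subalgebras with dense union. On $C(X)$, with $X$ compact and metrizable, it is the topological entropy.

\begin{notation}
A {\it system} is a separable nuclear $C^*$-algebra $A$ together with an automorphism, whose entropy we also write as $ht(A)$. An algebra for which no automorphism has been specified carries the identity. We put $\Sigma A=C_0((0,1),A)$. An {\it equivalence} is an invertible morphism in the equivariant Kasparov category $\KKZ$. It is {\it unital} if it preserves the class of the unit in $\KKZ(\Cb,\,\cdot\,)$. We compose morphisms like maps.

An invariant tracial state $\tau$ on a unital system $A$ gives a dual trace on $A\rtimes\Zb$, by composition with the canonical expectation. We write $\hat\tau:K_0(A\rtimes\Zb)\to\Rb$ for the induced homomorphism. For $x\in\KKZ(A,B)$ we write $x_*$ for the map $K_0(A\rtimes\Zb)\to K_0(B\rtimes\Zb)$ given by descent.
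\end{notation}

The category $\KKZ$ is triangulated, and a morphism in it is invertible as soon as it is invertible in $KK$ \cite[Thm.\ 8.5]{MN}. We record three consequences of this and one further standard fact.
\begin{enumerate}
\item[(K1)] Every extension of systems gives an exact triangle, naturally in the extension. Indeed the map from the ideal to the mapping cone is a $KK$-equivalence by nuclearity.
\item[(K2)] Similarly, the inductive limit of a sequence of systems is its homotopy limit. Thus the Milnor sequence holds, and a compatible sequence of morphisms out of the terms extends to the limit.
\item[(K3)] The endpoints of a point-norm continuous path of automorphisms of $A$ define equivalent systems, via the evaluation maps on $C([0,1],A)$.
\item[(K4)] For trivial actions, $\KKZ(A,B)\cong KK(A\otimes C(\mathbb{T}),B)$. This reduces to $KK(A,B)$ when $KK_1(A,B)=0$.
\end{enumerate}

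\begin{definition}
A {\it pair} $(I,I^0)$ is a system $I$ with a nuclear $C^*$-subalgebra $I^0$ consisting of fixed elements. Pairs $(I,I^0)$ and $(J,J^0)$ are {\it equivalent} if there are an equivalence $I\to J$ and an ordinary $KK$-equivalence $I^0\to J^0$ which commute with the inclusions in $\KKZ$.
\end{definition}

\begin{lemma}\label{L-tame}
Every pair $(I,I^0)$ is equivalent to a pair $(Y,Y^0)$ in which $Y$ is an invariant subalgebra of
$$ C(X)\otimes C_0((0,1],E). $$
Here $E$ is a unital separable nuclear $C^*$-algebra, and the automorphism comes from a homeomorphism of a compact metrizable space $X$ with zero entropy and dense periodic points. If $I$ has a faithful tracial state then so does $E$.
\end{lemma}

\begin{proof}
Put $J=\Sigma I$ and $J^0=\Sigma I^0$, and let $\delta$ be the automorphism of $J$. Set
\begin{align*}
W&=\{f\in C_0((0,1)\times\Rb,J): f(s,r)\in J^0\text{ whenever }s\geq\tfrac13\},\\
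W^0&=C_0((\tfrac23,1)\times\Rb,J^0).
\end{align*}
The ideal $C_0((0,\frac13)\times\Rb,J)$ has contractible quotient both in $W$ and in $\Sigma^2J$. So if $\delta$ acts pointwise, the inclusion of $(W,W^0)$ in $(\Sigma^2J,\Sigma^2J^0)$ is an equivalence of pairs. Choose a continuous $v:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. The automorphisms
$$ (\delta_tf)(s,r)=\delta\big(f(s,r-tv(s))\big),\qquad 0\leq t\leq1, $$
of $W$ all fix $W^0$ pointwise. We equip $W$ with $\delta_1$. By (K3) and Bott periodicity, $(\Sigma W,\Sigma W^0)$ is equivalent to $(I,I^0)$.

Let $E=C([0,\frac13]\times[0,1],\tilde J)$, where $\tilde J$ is the unitization. Let $Z$ be the disjoint union of $\Zb$ and $[\frac13,1]\times\Rb$, with the homeomorphism $\xi$ given by $\xi(n)=n-1$ and $\xi(s,r)=(s,r-v(s))$. To $f\in W$ we associate an element of $C_0(Z,E)$ as follows. Its value at $n\in\Zb$ is the function $(s,r)\mapsto\delta^{-n}(f(s,r+n))$, and its value at $(s,r)\in[\frac13,1]\times\Rb$ is the constant $f(s,r)$. This embeds $W$ in $C_0(Z,E)$, and since $\delta$ fixes $J^0$ it turns $\delta_1$ into composition with $\xi$. Hence
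$$ \Sigma W\subseteq C(Z^+)\otimes C_0((0,1],E) $$
equivariantly, where $Z^+=Z\cup\{\infty\}$ is the one-point compactification.

Fix a metric on $Z^+$. Every point is either fixed by $\xi$ or tends to $\infty$ in both time directions. Take a sequence $(z_j)$ of non-fixed points, each tail of which is dense in the set of non-fixed points. Choose $N_j\geq 1$ so that $\xi^{\pm N_j}z_j$ are within $1/j$ of $\infty$, and set
$$ X=(Z^+\times\{0\})\cup\{(\xi^iz_j,1/j): j\geq1,\ -N_j\leq i<N_j\}. $$
This is a compact subset of $Z^+\times[0,1]$. Extend $\xi$ by permuting the points at height $1/j$ cyclically. The first coordinate of the extension differs from $\xi$ by at most $2/j$ at that height, so the extension is a homeomorphism. Its periodic points are dense. Every recurrent point is periodic, so its entropy is zero by the variational principle.

Let $Y$ consist of the elements of $C(X)\otimes C_0((0,1],E)$ whose restriction to $Z^+$ lies in $\Sigma W$. The restriction map $Y\to\Sigma W$ is onto, as one sees by composing with the retraction $X\to Z^+$. Its kernel is a direct sum of cones over $E$, so it is an equivalence. Elements of $\Sigma W^0$ vanish at the non-fixed points of $Z$. Their compositions with the retraction therefore vanish on the added orbits and are fixed. We let $Y^0$ be this copy of $\Sigma W^0$.
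\end{proof}

\section{Simple systems with the same entropy}\label{S-simple}

We will use the following existence theorem \cite[Cor.\ C]{CGSTW}. Let $A$ be a unital separable nuclear $C^*$-algebra satisfying the UCT and let $B$ be classifiable. Then every morphism from the Elliott invariant of $A$ to that of $B$ which sends the tracial states of $B$ to faithful ones is induced by a unital embedding $A\to B$.

For a unital $C^*$-algebra $G$ put
$$ \Co(G)=\{g\in C([0,1],G): g(0)\in\Cb1\}. $$
This is homotopy equivalent to $\Cb$. So when $G$ is separable and nuclear, each faithful tracial state on $\Co(G)$ is the pullback of the trace $\tau_\cZ$ of $\cZ$ under some unital embedding. By a {\it cyclic system} we mean a direct sum $E^{\oplus N}$ with the cyclic permutation of the summands, where $E$ is unital, separable, and nuclear and has a faithful tracial state.

\begin{lemma}\label{L-cone}
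Let $G$ be a cyclic system and $\varepsilon>0$. Then there are a periodic automorphism of $\cZ$ and a unital equivariant embedding $\kappa:\Co(G)\to\cZ$ with $\|\tau_\cZ\circ\kappa-\ev_0\|<\varepsilon$.
\end{lemma}

\begin{proof}
Write $G=E^{\oplus N}$. Given $g=(g_1,\dots,g_N)\in\Co(G)$, define a function $[0,1]^N\to E^{\otimes N}$ whose value at a point $t$ with largest coordinate $t_i$ is $g_i(t_i-\max_{j\neq i}t_j)$, placed in the $i$th factor. (An empty maximum is $0$.) When the largest coordinate is not unique this value is the scalar $g(0)$, so the function is well defined and continuous. We obtain a unital embedding $\Co(G)\to\Co(E)^{\otimes N}$ which is equivariant for the cyclic permutations.

Now embed $\Co(E)$ unitally in $\cZ$ so that $\tau_\cZ$ pulls back to a trace dominating $(1-\eta)\ev_0$, and let $\kappa$ be the resulting map into $\cZ^{\otimes N}\cong\cZ$. Then $\tau_\cZ\circ\kappa\geq(1-\eta)^N\ev_0$, which suffices for small $\eta$.
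\end{proof}

Let $P$ be a unital system, and let $P_1\subseteq P_2\subseteq\cdots$ be invariant unital nuclear subalgebras which satisfy the UCT and have dense union. Let $F=\overline{\bigcup F_k}$ be a unital AF algebra, with $F_k$ finite-dimensional, and let $q:P\to F$ be an invariant $^*$-homomorphism with $q(P_k)=F_k$. Put
$$ \Delta_k=\{\tau\circ q|_{P_k}:\tau\in T(F_k)\}\subseteq T(P_k). $$
By a {\it deformation} of $P_k$ we mean a point-norm continuous path $(\Phi_t)_{0\leq t\leq1}$ of unital equivariant $^*$-homomorphisms $P_k\to P_m\otimes G$, for some $m\geq k$ and some cyclic system $G$, such that $\Phi_0(a)=a\otimes1$.

\begin{proposition}\label{P-simple}
Suppose that the following hold for every $k$.
\begin{enumerate}
\item[(i)] For every non-zero $a\in P_k$ there is a deformation $\Phi_t:P_k\to P_m\otimes G$ such that, for each irreducible representation $\pi$ of $P_m$, we have $(\pi\otimes\id)\Phi_t(a)\neq0$ for some $t$.
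\item[(ii)] For every $\varepsilon>0$ there are a deformation $\Phi_t:P_k\to P_m$ with $q\circ\Phi_t=q$ and a probability measure $\mu$ on $[0,1]$ such that $\int\tau\circ\Phi_t\,d\mu(t)$ is within $\varepsilon$ of $\Delta_k$ in norm for all $\tau\in T(P_m)$.
\end{enumerate}
Then there are a classifiable system $B$ with $ht(B)=ht(P)$, a unital equivalence $y:P\to B$, and an affine homeomorphism $\tau\mapsto\tau_B$ from $T(F)$ onto $T(B)$, such that each $\tau_B$ is invariant and $\hat\tau_B\circ y_*=\hat\tau\circ q_*$.
\end{proposition}

\begin{proof}
A deformation defines a map $P_k\to P_m\otimes\Co(G)$. Composing with a unital equivariant embedding $\Co(G)\to\cZ$ gives a unital equivariant embedding $\Phi:P_k\to P_m\otimes\cZ$. Contracting the parameter interval shows that $\Phi$ is equivariantly homotopic to $a\mapsto a\otimes1$. Every closed ideal of $P_m\otimes\cZ$ has the form $J\otimes\cZ$, and if it contains $\Phi(a)$ then $\Phi_t(a)\in J\otimes G$ for all $t$. In particular $a\in J$, and in the situation of (i) we get $J=P_m$.

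A separable $C^*$-algebra has a countable set of non-zero elements meeting every non-zero closed ideal, for instance the elements $(b-\frac12)_+$ for $b$ in a countable dense set of positive elements of norm one. We can therefore choose non-zero $a_n\in P_n$ such that every non-zero closed ideal of every $P_k$ contains $a_n$ for infinitely many $n$.

Set $k_1=1$ and suppose that $k_n\geq n$ has been defined. Apply (ii) to $P_{k_n}$ and perturb $\mu$ slightly to give it full support. Using an embedding $C[0,1]\to\cZ$ which induces $\mu$, with the trivial action on $\cZ$, we get $\Phi':P_{k_n}\to P_l\otimes\cZ$. Then apply (i) to $a_n\in P_l$ and use Lemma~\ref{L-cone} to get $\Phi'':P_l\to P_{k_{n+1}}\otimes\cZ$ with $k_{n+1}>k_n$. Put
$$ \Psi_n=(\Phi''\otimes\id)\circ\Phi',\qquad \Lambda_n(\tau)=(\tau\otimes\tau_\cZ\otimes\tau_\cZ)\circ\Psi_n . $$
The map $\Lambda_n:T(P_{k_{n+1}})\to T(P_{k_n})$ is a contraction in norm. With small enough tolerances we have
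\begin{align}
{\rm dist}(\Lambda_n\tau,\Delta_{k_n})&\leq2^{-n}\qquad(\tau\in T(P_{k_{n+1}})),\label{E-T1}\\
\|\Lambda_n\tau-\tau|_{P_{k_n}}\|&\leq2^{-n}\qquad(\tau\in\Delta_{k_{n+1}}).\label{E-T2}
\end{align}

Let $B$ be the limit of the systems $B_n=P_{k_n}\otimes\cZ^{\otimes2(n-1)}$ under the equivariant embeddings $\Psi_n\otimes\id$. The actions on the copies of $\cZ$ are periodic, so $ht(B_n)=ht(P_{k_n})$ and $ht(B)=ht(P)$. The algebra $B$ is unital, separable, and nuclear, satisfies the UCT, and is $\cZ$-stable \cite{TW}. A non-zero closed ideal of $B$ meets $B_n$ in $J_n\otimes\cZ^{\otimes2(n-1)}$ for some ideal $J_n$ of $P_{k_n}$. By the first paragraph the $J_n$ increase. As they are eventually non-zero, $a_n\in J_n$ for some $n$, and then $1\in J_{n+1}$. Thus $B$ is simple, and so classifiable.

We have $T(B)=\varprojlim(T(P_{k_n}),\Lambda_n)$. For $\tau\in T(F)$, \eqref{E-T2} shows that the limits
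$$ \tau_n=\lim_{m\to\infty}\Lambda_n\cdots\Lambda_{m-1}(\tau\circ q|_{P_{k_m}}) $$
exist in norm, uniformly in $\tau$, and that
\begin{equation}\label{E-T3}
\|\tau_n-\tau\circ q|_{P_{k_n}}\|\leq2^{1-n}.
\end{equation}
They define an invariant trace $\tau_B$, and $\tau\mapsto\tau_B$ is continuous, affine, and injective. Conversely let $(\omega_n)\in T(B)$. By \eqref{E-T1} there are $\omega_n'\in T(F_{k_n})$ with $\|\omega_n-\omega_n'\circ q\|\leq2^{-n}$, and by \eqref{E-T2} the restriction of $\omega'_{n+1}$ is within $3\cdot2^{-n}$ of $\omega_n'$. So the $\omega_n'$ converge to some $\tau\in T(F)$ with $\|\tau_n-\omega_n\|\to0$. Since the $\Lambda_n$ are contractions, $\tau_n=\omega_n$ for all $n$.

Finally let $\iota_n:P_{k_n}\to B_n\subseteq B$ be the first factor embedding. It is equivariantly homotopic to the restriction of $\iota_{n+1}$. By (K2) some $y\in\KKZ(P,B)$ restricts to the class of $\iota_n$ for all $n$. It preserves the unit and is bijective on $K$-theory, so it is an equivalence by the UCT. If $e$ is a projection over $P_k\rtimes\Zb$ then $\hat\tau_B(y_*[e])=\hat\tau_n([e])$ for all large $n$. This converges to $\hat\tau(q_*[e])$ by \eqref{E-T3}.
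\end{proof}

An automorphism is {\it aperiodic} if none of its non-zero powers is inner. It is {\it strongly outer} if, in addition, no such power becomes inner in the GNS representation of a tracial state which it fixes.

\begin{theorem}\label{T-Z}
For every $h\in[0,\infty]$ there is an automorphism $\sigma_h$ of $\cZ$ with $ht(\sigma_h)=h$ such that $\beta\otimes\sigma_h$ is strongly outer for every automorphism $\beta$ of a unital $C^*$-algebra.
\end{theorem}

\begin{proof}
The tower of height $n$ over the full shift on $m$ symbols has entropy $\frac1n\log m$. The one-point compactification of a suitable countable disjoint union of such towers is thus a space $X$ with a homeomorphism of entropy $h$ whose periodic points are dense. The system $P=\Co(C(X))$ also has entropy $h$, by the variational principle.

Take $P_k=P$, $F=\Cb$, and $q=\ev_0$. The contraction of the cone deforms the identity to $f\mapsto q(f)1$, which gives (ii). Given $a\neq0$, choose $s$ and a periodic orbit $O$ with $a(s)|_O\neq0$. Following the contraction by the path $f\mapsto1\otimes f(ts)|_O\in P\otimes C(O)$ gives (i). Proposition~\ref{P-simple} now produces a classifiable system of entropy $h$ whose algebra has the Elliott invariant of $\cZ$, and so is isomorphic to $\cZ$ \cite[Thm.\ A]{CGSTW}.

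Let $\sigma_h$ be the tensor product of this automorphism with $\nu=\bigotimes_{N\geq1}\nu_N$, where $\nu_N$ is the cyclic permutation of $\cZ^{\otimes N}$. As $ht(\nu)=0$ we have $ht(\sigma_h)=h$. Take a non-zero $b\in\cZ$ of trace zero and let $b_N$ be its copy in the first factor of the $N$th block. This is a bounded central sequence, and $\|\nu^n(b_N)-b_N\|_2=\sqrt2\,\|b\|_2$ whenever $0<|n|<N$. Hence no non-zero power of $\beta\otimes\sigma_h$ is inner, either in the $C^*$-algebra or in a tracial GNS representation.
\end{proof}

\section{Prescribed entropy in stably finite algebras}\label{S-finite}

Throughout this section $A$ is a stably finite classifiable algebra and $\alpha$ is an automorphism of $A$ fixing every tracial state. We will rebuild $(A,\alpha)$ from two pieces: an AF algebra with the trivial action, which carries the traces, and a system from Lemma~\ref{L-tame}, which corrects the $KK$-class.

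Let $H\subseteq\Aff T(A)$ be a countable dense $\mathbb{Q}$-subspace containing the functions $\tau\mapsto\hat\tau(g)$ for all $g\in K_0(A\rtimes\Zb)$. With the strict order it is a simple dimension group. By \cite{EHS} there is a simple unital AF algebra $F$ with $K_0(F)=H$, $[1]=1$, and $T(F)=T(A)$. The dual traces on $A\rtimes\Zb$ are faithful, so the existence theorem quoted in Section~\ref{S-simple} gives a unital embedding $A\rtimes\Zb\subseteq F$ under which each $\tau$ restricts to its dual trace.

Choose a path $(w_s)_{0\leq s\leq1}$ of unitaries in $F$ such that $w_0$ implements $\alpha$ and $w_s=1$ for $s\geq\frac12$. Set
\begin{align*}
A'&=\{f\in C([0,1],F): f(0)\in A\},\\
A^0&=\{f\in A': f(s)\in\Cb1\text{ whenever }s\leq\tfrac12\},
\end{align*}
and give $A'$ the automorphism which acts as $\Ad w_s$ at the point $s$. Then $(A',A^0)$ is a pair, $A^0$ is homotopy equivalent to $\Cb$, and $\ev_0:A'\to A$ is a unital equivalence. The map $p=\ev_1:A'\to F$ is invariant. Moreover
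\begin{equation}\label{E-pairing}
\hat\tau\circ(\ev_0)_*=\hat\tau\circ p_*\qquad(\tau\in T(A)=T(F)).
\end{equation}
Indeed the covariant pairs $(f\mapsto f(s)\otimes1,\ w_s\otimes z)$ define a homotopy of maps $A'\rtimes\Zb\to F\otimes C(\mathbb{T})$, and the product of $\tau$ with Haar measure pulls back under them to the dual trace of $\tau\circ\ev_s$.

Let $I=\ker p$ and $I^0=I\cap A^0$, so that we have extensions
\begin{equation}\label{E-ext}
0\to I^0\to A^0\to F\to0,\qquad 0\to I\to A'\to F\to0 .
\end{equation}
The six-term sequence of the first gives $K_0(I^0)=0$. Let $Y$, $Y^0$, $X$, and $E$ be obtained by applying Lemma~\ref{L-tame} to $(\Sigma I,\Sigma I^0)$. Note that $E$ has a faithful tracial state. We write $\tilde Y=Y+\Cb1\subseteq C(X)\otimes\Co(E)$.

Write $F=\overline{\bigcup F_k}$ with unital inclusions, where every simple summand of $F_k$ has multiplicity at least two in every simple summand of $F_{k+1}$. Choose one simple summand $M_k$ of each $F_k$. Choose also a projection $e_k\in M_{k+1}$ which commutes with $F_k$, lies under the unit of $M_k$, and is minimal among such non-zero projections. Then $m\mapsto e_km$ identifies $M_k$ with a corner of $M_{k+1}$. Put
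$$ D_k=F_k\otimes1+M_k\otimes Y\subseteq F_k\otimes\tilde Y, $$
and embed $D_k$ in $D_{k+1}$ by $c\otimes1+m\otimes b\mapsto c\otimes1+e_km\otimes b$. The limit system $D$ is an extension
$$ 0\to\cK\otimes Y\to D\stackrel{\chi}{\to}F\to0 $$
with the splitting $\varphi_0(c)=c\otimes1$. Using $Y^0$ in place of $Y$ we obtain subalgebras $D_k^0$ and $D^0$ of fixed elements, and $K_0(D^0)=H\oplus K_0(Y^0)$.

\begin{lemma}\label{L-split}
For every homomorphism $\eta:H\to K_0(Y^0)$ with $\eta(1)=0$ there is a unital $^*$-homomorphism $\varphi_1:F\to D^0$ such that $\chi\circ\varphi_1=\id$, $K_0(\varphi_1)=(\id,\eta)$, and each $\varphi_1(F_k)$ lies in some $D_l^0$.
\end{lemma}

\begin{proof}
We work with matrices over $\mathcal{D}=\bigcup D^0_l$. Note that $D_l^0$ is the direct sum of $M_l\otimes\tilde Y^0$ and the other summands of $F_l$. The rank in $M_l$ of any given non-zero projection over $\bigcup F_k$ tends to infinity with $l$.

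Every class $(g,\zeta)$ with $g>0$ contains a projection. Indeed write $\zeta=[f]-[1_r]$ with $f$ a projection over $\tilde Y^0$. Represent $g$ by a projection over some $F_l$ whose rank in $M_l$ is at least $r$, and replace a subprojection of rank $r$ by $f$.

Projections $e$ and $f$ with the same class $(g,\zeta)$, $g>0$, are equivalent. Indeed they have the same class over some $D_k^0$, so their components over $M_k\otimes\tilde Y^0$ become equivalent after adding some $1_r$. Passing to $D_l^0$ adds scalar projections of equal rank to these components, and this rank exceeds $r$ for large $l$. The remaining components are scalar and have equal ranks.

It follows that $(\id,\eta)$ is induced on each $F_k$ by a unital $^*$-homomorphism into $\mathcal{D}$, unique up to unitary equivalence. After conjugating by a unitary in $\varphi_0(\bigcup F_l)$ we may assume that its composition with $\chi$ is the inclusion. Let $\varphi$ and $\varphi'$ be such maps on $F_k$ and $F_{k+1}$, and write $\varphi=\Ad u\circ\varphi'|_{F_k}$. Then $\chi(u)=e^{ib}$ for some self-adjoint $b\in\bigcup F_l$ commuting with $F_k$. Averaging $\varphi_0(b)$ over the unitary group of $\varphi'(F_k)$ gives a lift $b'$ commuting with $\varphi'(F_k)$. The map $\Ad(ue^{-ib'})\circ\varphi'$ extends $\varphi$, and its composition with $\chi$ is still the inclusion. We obtain $\varphi_1$ by induction.
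\end{proof}

Given such a $\varphi_1$, let
$$ P=\{f\in C([0,1],D): f(0)\in\varphi_0(F),\ f(1)\in\varphi_1(F)\}, $$
with the pointwise action, and let $q(f)=\chi(f(0))$. Choose an increasing sequence $l(k)\geq k$ with $\varphi_1(F_k)\subseteq D_{l(k)}$ and put
$$ P_k=\{f\in C([0,1],D_{l(k)}): f(0)\in\varphi_0(F_k),\ f(1)\in\varphi_1(F_k)\}. $$
These subalgebras are invariant because $\varphi_0$ and $\varphi_1$ take fixed values. They are nuclear, satisfy the UCT, and have dense union, and $q(P_k)=F_k$. Each embeds equivariantly in $C[0,1]\otimes F_{l(k)}\otimes C(X)\otimes\Co(E)$, where the action is non-trivial only on $C(X)$. Hence
$$ ht(P)=0 . $$

\begin{lemma}\label{L-class}
For a suitable $\eta$ there is a unital equivalence $x:P\to A'$ such that $p\circ x=q$ in $\KKZ$.
\end{lemma}

\begin{proof}
Let $R$ consist of the $f\in P$ for which $\chi\circ f$ is constant, and $R^0$ of those which moreover take values in $D^0$. The inclusion $R\subseteq P$ is a unital equivalence. This is because both algebras contain the ideal $\Sigma(\cK\otimes Y)$, and the map of quotients is $F\to C([0,1],F)$. So we may work with $R$.

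The pair $(\Sigma(\cK\otimes Y),\Sigma(\cK\otimes Y^0))$ is equivalent to $(I,I^0)$. By (K1) we get exact triangles
\begin{equation}\label{E-tri}
\Sigma F\to I^0\to R^0\stackrel{q}{\to}F,\qquad \Sigma F\to I\to R\stackrel{q}{\to}F .
\end{equation}
In both \eqref{E-ext} and \eqref{E-tri}, the first connecting morphism comes from ordinary $KK$-theory, and the second is the composition of the first with $I^0\to I$. Since $K_0(I^0)=0$, the UCT shows that the first is determined by its boundary map $H\to K_1(I^0)\cong K_0(Y^0)$. For \eqref{E-tri} this map is $K_0(\varphi_1)-K_0(\varphi_0)=\eta$, up to a universal sign. For \eqref{E-ext} it vanishes at $1$, since the unit lifts. We can therefore choose $\eta$ so that the connecting morphisms agree. We then obtain equivalences $x^0:R^0\to A^0$ and $x':R\to A'$ which, with the identities on the other terms, give isomorphisms of triangles.

It remains to correct the unit. By (K4) we have $\KKZ(\Cb,A^0)=K_0(A^0)=\Zb$, and $p$ is injective on this group. So $x^0$ is unital. Let $i:R^0\to R$ and $j:A^0\to A'$ be the inclusions. The morphism $x'i-jx^0$ vanishes on $I^0$, so by exactness
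$$ x'i-jx^0=\lambda\circ q|_{R^0} $$
for some $\lambda\in\KKZ(F,A')$. Composing with $p$ gives $p\lambda q|_{R^0}=0$, so $p\lambda$ kills $1\in H$.

As $H$ is divisible, $KK_1(F,F)=0$ and $\KKZ(F,F)=\Hom(H,H)$ by (K4). Let $\varrho\in\KKZ(F,F)$ be a projection of $H$ onto $\mathbb{Q}1$. Then $p\lambda\varrho=0$. Thus $x=x'-\lambda\varrho q$ satisfies $px=q$ and agrees with $x'$ on $I$. It is again part of a morphism of triangles whose other components are identities, and so it is invertible. Finally
$$ x[1]=x'[1]-\lambda[1]=jx^0[1]=[1]. $$
\end{proof}

\begin{lemma}\label{L-deform}
The algebras $P_k$ satisfy conditions (i) and (ii) of Proposition~\ref{P-simple}.
\end{lemma}

\begin{proof}
Put $l=l(k)$.

(i) Let $a\in P_k$ be non-zero and choose $s_0$ with $a(s_0)\neq0$. Regard elements of $D_l\subseteq F_l\otimes C(X)\otimes\Co(E)$ as functions on $X\times[0,1]$. There are a periodic orbit $O\subseteq X$ and an $r\in[0,1]$ such that $a(s_0)$ does not vanish on $O\times\{r\}$. Let $G$ be the cyclic system $C(O)\otimes E$. Restriction to $O\times\{tr\}$ gives a path of unital equivariant maps $\psi_t:D_l\to F_l\otimes G$ with $\psi_0=\chi\otimes1$ and $\psi_1(a(s_0))\neq0$.

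For $i=0,1$ define a path of maps $\lambda^i_t:P_k\to F_l\otimes G$, $0\leq t\leq1$, in two stages. First follow $f\mapsto\chi(f(s))\otimes1$ as $s$ runs from $i$ to $s_0$, and then follow $f\mapsto\psi_t(f(s_0))$. Extend $f\in P_k$ to $[-1,2]$ by
$$ f^\sharp(s)=\begin{cases}(\varphi_0\otimes\id)\lambda^0_{-s}(f),&-1\leq s\leq0,\\ f(s)\otimes1,&0\leq s\leq1,\\ (\varphi_1\otimes\id)\lambda^1_{s-1}(f),&1\leq s\leq2.\end{cases} $$
This is continuous since $\varphi_i(\chi(f(i)))=f(i)$. Let $g:[0,1]\to[-1,2]$ be continuous with $g(0)\leq0$ and $g(1)\geq1$. Then $f\mapsto f^\sharp\circ g$ is a unital equivariant $^*$-homomorphism $P_k\to P_l\otimes G$. The set of such $g$ is convex and contains the identity. So there is a deformation which passes through a $g$ equal to $-1$ on $[0,\frac12]$ and also through a $g$ equal to $2$ on $[\frac12,1]$.

An irreducible representation $\pi$ of $P_{l+1}$ has the form $\pi'\circ\ev_s$. Let $i=0$ if $s\leq\frac12$ and $i=1$ otherwise. At one of the two special values of the parameter, the image of $a$ under $\pi\otimes\id$ is $(\pi'\varphi_i\otimes\id)\psi_1(a(s_0))$. Now $\pi'\varphi_i$ is a unital representation of $F_{l+1}$ and hence is faithful on $F_l$. So this image is non-zero.

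(ii) This time extend $f\in P_k$ to $[0,2]$ by $f^\sharp(s)=\varphi_1(\chi(f(2-s)))$ for $s\geq1$. If $g:[0,1]\to[0,2]$ is continuous with $g(0)=0$ and $g(1)\geq1$, then $\Phi_g(f)=f^\sharp\circ g$ defines a unital equivariant map $P_k\to P_l$ with $q\circ\Phi_g=q$. For $1\leq j\leq N$ let $g_j$ equal $0$ on $[0,\frac{j-1}N]$ and $2$ on $[\frac jN,1]$. Take a deformation passing through all the $\Phi_{g_j}$, and let $\mu$ give each of them mass $1/N$.

An extreme tracial state $\tau$ of $P_l$ factors through some $\ev_s$. For all but at most one $j$, the map $\ev_s\circ\Phi_{g_j}$ is $\varphi_0\circ q$ or $\varphi_1\circ q$, so that $\tau\circ\Phi_{g_j}\in\Delta_k$. Thus $\frac1N\sum_j\tau\circ\Phi_{g_j}$ is within $2/N$ of $\Delta_k$. The traces with this property form a weak$^*$ closed convex set, which must then be all of $T(P_l)$.
\end{proof}

\begin{proposition}\label{P-model}
For every $h\in[0,\infty]$ there are a classifiable algebra $B$, a strongly outer automorphism $\beta$ of $B$ which fixes every tracial state and has $ht(\beta)=h$, a unital equivalence $x:(A,\alpha)\to(B,\beta)$, and an affine homeomorphism $\gamma:T(B)\to T(A)$, such that
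\begin{equation}\label{E-compat}
\hat\tau\circ x_*=\widehat{\gamma(\tau)}\qquad(\tau\in T(B)).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L-deform} we may apply Proposition~\ref{P-simple} to $P$, obtaining a classifiable system $(B_0,\beta_0)$ of entropy zero. Together with Lemma~\ref{L-class} this gives unital equivalences
$$ A\leftarrow A'\leftarrow P\rightarrow B_0 $$
and an identification $T(B_0)=T(F)=T(A)$. The composition satisfies \eqref{E-compat} by \eqref{E-pairing}, Lemma~\ref{L-class}, and the last assertion of Proposition~\ref{P-simple}. Now let $B=B_0\otimes\cZ$ and $\beta=\beta_0\otimes\sigma_h$, with $\sigma_h$ from Theorem~\ref{T-Z}. Then $\beta$ is strongly outer and $ht(\beta)=h$. The inclusion $B_0\to B$ is a unital equivalence which identifies the trace simplices and respects dual traces.
\end{proof}

\begin{remark}\label{R-K}
The maps $x$ and $\gamma$ induce an isomorphism of Elliott invariants, which lifts to an isomorphism $A\cong B$ \cite{CGSTW}. So at this point we already know that for every $h\in[0,\infty]$ some automorphism of $A$ with entropy $h$ acts on $K$-theory and traces exactly as $\alpha$ does.
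\end{remark}

We now state what we need from \cite{Gar}, specialized to the group $\Zb$. Let $\alpha$ and $\beta$ be strongly outer automorphisms of stably finite classifiable algebras $A$ and $B$. Let $\cQ\supseteq B$ be the inductive limit of the uniform tracial completions of $B\otimes\cZ^{\otimes n}$, with the Bernoulli shift acting on each copy of $\cZ$. The traces of $B$ extend canonically to $\cQ$. They induce an isomorphism $K_0(\cQ)\cong\Aff T(B)$, and $K_1(\cQ)=0$ \cite[Prop.\ 4.6]{Gar}.

Every equivariant affine homeomorphism $\gamma:T(B)\to T(A)$ is induced by a cocycle conjugacy of the uniform tracial completions. This restricts to a unital map $\theta:A\to\cQ$ with $\theta\alpha=\Ad w\circ\beta\theta$ for some unitary $w$, and the class $[\theta,w]\in\KKZ(A,\cQ)$ depends only on $\gamma$ \cite[Props.\ 4.3 and 4.7]{Gar}. Theorem A of \cite{Gar} asserts that if some unital equivalence $A\to B$ has image $[\theta,w]$ in $\KKZ(A,\cQ)$, then $\alpha$ and $\beta$ are cocycle conjugate. In other words, $\beta$ is conjugate to $\Ad u\circ\alpha$ for some unitary $u\in A$. As usual, $KK$-groups with values in the nonseparable algebra $\cQ$ are inductive limits over its separable invariant subalgebras.

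\begin{theorem}\label{T-finite}
Let $\alpha$ be a strongly outer automorphism of a stably finite classifiable algebra $A$ which fixes every tracial state. Then for every $h\in[0,\infty]$ there is a unitary $u\in A$ with $ht(\Ad u\circ\alpha)=h$.
\end{theorem}

\begin{proof}
Take $B$, $\beta$, $x$, and $\gamma$ from Proposition~\ref{P-model}. It suffices to show that the image of $x$ in $\KKZ(A,\cQ)$ is $[\theta,w]$. The extended traces on $\cQ$ are invariant, so for each system $R$ we can define
$$ \Pi_R:\KKZ(R,\cQ)\to\Hom\big(K_0(R\rtimes\Zb),\Aff T(B)\big) $$
by $\Pi_R(z)(g)(\tau)=\hat\tau(z_*g)$. The descent of $[\theta,w]$ is the homomorphism of crossed products which extends $\theta$ and multiplies the implementing unitary by $w$. It pulls the dual trace of $\tau$ back to that of $\gamma(\tau)$. By \eqref{E-compat}, our two classes therefore have the same image under $\Pi_A$.

It remains to see that $\Pi_A$ is injective. As $\Aff T(B)$ is divisible, $\Pi$ is a natural transformation of cohomological functors. Let $R=c_0(\Zb,A)$ with the shift. The inclusion of the summand at $0$ identifies $\KKZ(R,\cQ)$ with $KK(A,\cQ)$, by Frobenius reciprocity, and $K_0(R\rtimes\Zb)$ with $K_0(A)$. So $\Pi_R$ becomes the natural map $KK(A,\cQ)\to\Hom(K_0(A),K_0(\cQ))$, which is bijective by the UCT. The same holds for the suspensions of $R$.

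Now give $C_0(\Rb,A)$ the automorphism $f\mapsto\alpha(f(\,\cdot-1))$. Restriction to $\Zb$ exhibits it as an extension whose quotient is conjugate to $R$ and whose ideal is conjugate to $\Sigma R$. By the five lemma, $\Pi$ is bijective for this system and for its suspension. The latter is equivalent to $A$ by (K3) and Bott periodicity.
\end{proof}

\section{Kirchberg algebras and noncommutative toral automorphisms}\label{S-tori}

A Kirchberg algebra is a separable nuclear purely infinite simple $C^*$-algebra; see \cite{Ror} for the standard facts used below. In the absence of traces the construction is much shorter.

\begin{theorem}\label{T-Kirchberg}
Let $\alpha$ be an aperiodic automorphism of a unital Kirchberg algebra $A$. Then for every $h\in[0,\infty]$ there is a unitary $u\in A$ with $ht(\Ad u\circ\alpha)=h$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L-tame} to the pair $(A,\Cb1)$. Let $f\in\cO_\infty$ be the range projection of a non-unitary isometry, and put $\cO=(1-f)\cO_\infty(1-f)$. Then $\cO$ is $KK$-equivalent to $\Cb$ and contains $\cO_2$ unitally. Since $\cO_2$ is $KK$-contractible, the algebras
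$$ D=\cO_2\otimes1+\cO\otimes Y,\qquad D^0=\cO_2\otimes1+\cO\otimes Y^0 $$
form a pair equivalent to $(A,\Cb1)$. As $D^0$ is unital and properly infinite, the class in $K_0(D^0)$ corresponding to the unit of $\Cb$ contains a full projection $e\in D^0$. Then $P=eDe$ is a system of entropy zero which is unitally equivalent to $A$.

Let $a\in P$ be non-zero. Restriction to a suitable periodic orbit in $X$ gives a unital equivariant map $P\to E_1^{\oplus N}$ which does not kill $a$, where $E_1$ is a corner of $\cO\otimes\Co(E)$. By Kirchberg's embedding theorem we have unital inclusions
$$ E_1^{\oplus N}\subseteq M_N(\cO_2)\cong\cO_2\subseteq\cO . $$
Write $\psi:P\to\cO$ for the composition. Let $v\in\cO$ be the permutation matrix implementing the cyclic action, and give $\cO_\infty$ the periodic automorphism $\Ad(f+v)$. Then
$$ \Phi_a(b)=b\otimes f+1\otimes\psi(b) $$
is a unital equivariant embedding $P\to P\otimes\cO_\infty$. It is an equivalence, since $\psi$ factors through $\cO_2$. If an ideal $J\otimes\cO_\infty$ contains $\Phi_a(b)$ then $b\in J$, and if it contains $\Phi_a(a)$ then $J=P$.

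Choose a sequence of non-zero $a_n\in P$ which visits every non-zero closed ideal infinitely often. Let $(B,\beta)$ be the limit of the systems $P\otimes\cO_\infty^{\otimes(n-1)}$ under the maps $\Phi_{a_n}\otimes\id$. As in Proposition~\ref{P-simple}, $B$ is simple and $ht(\beta)=0$. It is $\cO_\infty$-stable \cite{TW} and hence a Kirchberg algebra, and $P\to B$ is an equivalence by (K2).

We thus have a unital equivalence from $(B\otimes\cZ,\beta\otimes\sigma_h)$ to $(A,\alpha)$. By the Kirchberg-Phillips theorem \cite{Phi}, its class in $KK$ is induced by an isomorphism. This transports $\beta\otimes\sigma_h$ to an aperiodic automorphism of $A$ which has entropy $h$ and the same $KK$-class as $\alpha$. Nakamura's theorem \cite{Nak} states that aperiodic automorphisms of a unital Kirchberg algebra with the same $KK$-class are cocycle conjugate, which completes the proof.
\end{proof}

We have now established \eqref{E-main}. Outerness can be dropped at the cost of passing to approximate unitary equivalence.

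\begin{theorem}
Let $A$ be a classifiable algebra or a unital Kirchberg algebra, and let $\alpha$ be an automorphism of $A$ fixing every tracial state, as is automatic when there is at most one. Then for every $h\in[0,\infty]$, $\alpha$ is approximately unitarily equivalent to an automorphism of entropy $h$.
\end{theorem}

\begin{proof}
There is an isomorphism $\varphi:A\to A\otimes\cZ$ approximately unitarily equivalent to the first factor embedding \cite{TW}. Then $\varphi^{-1}(\alpha\otimes\sigma_0)\varphi$ is strongly outer and approximately unitarily equivalent to $\alpha$. Apply Theorem~\ref{T-finite} or Theorem~\ref{T-Kirchberg} to it.
\end{proof}

\begin{theorem}\label{T-tori}
Suppose that $A_\Theta$ is simple, and let $\alpha_{S,\Theta}$ be a noncommutative toral automorphism with $S$ of infinite order. Then for every $h\in[0,\infty]$, and in particular for $h=0$, there is a unitary $u\in A_\Theta$ such that
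$$ ht(\Ad u\circ\alpha_{S,\Theta})=h . $$
\end{theorem}

\begin{proof}
The algebra $A_\Theta$ is nuclear, satisfies the UCT, and has a unique tracial state. It is approximately divisible \cite{BKR} and hence $\cZ$-stable \cite{TW2}. Suppose that a unitary $w$ in its tracial weak closure implements $\alpha_{S,\Theta}^n$ for some $n\neq0$, and choose $g\in\Zb^d$ with $S^ng\neq g$. Since $wu_g$ is a unimodular multiple of $u_{S^ng}w$, the moduli of the Fourier coefficients of $w$ are invariant under translation by $S^ng-g$. They are square summable, so $w=0$, which is absurd. Thus $\alpha_{S,\Theta}$ is strongly outer and Theorem~\ref{T-finite} applies.
\end{proof}

For $d=2$ and hyperbolic $S\in SL(2,\Zb)$ this gives a dichotomy. If the rotation parameter is rational, every inner perturbation of $\alpha_{S,\Theta}$ has the same restriction to the centre, and this restriction has positive entropy (see \cite{KL}). If the parameter is irrational, some inner perturbation has zero entropy while still acting by $S$ on $K_1\cong\Zb^2$. So the inequalities of \cite{Man,MP} fail on every irrational rotation algebra, even if weakened by a multiplicative constant as in \eqref{E-KL}.

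We close with the case which we have left open. By \cite{EID}, an automorphism with positive topological entropy on $T(A)$ has no inner perturbation of entropy zero, so some tracial hypothesis is needed in Theorem~\ref{T-finite}. We do not know whether zero topological entropy on $T(A)$ is enough for a strongly outer automorphism to have such a perturbation.

\end{document}
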